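# A short proof of the strong confinement limit for the cubic Schrödinger equation on a curve, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méhats and Raymond proved that the cubic Schrödinger equation in a planar waveguide of width $2\varepsilon$ is approximated by a one-dimensional equation. Their $L^2$ error is $O(\sqrt\varepsilon)$ for data of bounded energy, and $O(\varepsilon)$ for data bounded in the graph norm of the Hamiltonian. We obtain both bounds from one short computation, whose only a priori input is conservation of mass and energy. It gives the error $O(\varepsilon)$ for all data of bounded mass and energy, which is optimal in that class. The existence, uniqueness and regularity statements are also proved in full.

## 1. Introduction

### Setting

Let $\mathbb M=\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, and let $S=\mathbb M\times(-1,1)$, with coordinates $(x,y)$. Let $\kappa(x)$ be the curvature of a plane curve parametrized by arc length. Assume that $\kappa,\kappa',\kappa''$ are bounded. Fix $\lambda\in\mathbb R$ and $\varepsilon_0>0$ with $\varepsilon_0\|\kappa\|_\infty<1$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm. For $0<\varepsilon<\varepsilon_0$, put
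$$
a=\frac1{1-\varepsilon y\kappa(x)},\qquad P=-i\,a^{1/2}\partial_x\,a^{1/2},\qquad B=-\partial_y^2-\frac{\pi^2}4,\qquad e_1(y)=\cos\frac{\pi y}2 .
$$
With Dirichlet conditions on $(-1,1)$, the operator $B$ has normalized ground state $e_1$, with eigenvalue $0$. Its next eigenvalue is $3\pi^2/4$. Also $\int_{-1}^1e_1^4\,dy=3/4$.

Consider $i\partial_t\Psi=-\Delta\Psi+\lambda\varepsilon|\Psi|^2\Psi$ with Dirichlet conditions in the tube of half-width $\varepsilon$ around the curve, assuming that the tube does not overlap itself. After a unitary change of variables and removal of the phase $\exp(-i\pi^2t/4\varepsilon^2)$, this becomes the equation studied in [MR]:
$$
i\varphi_t=(P^2+\varepsilon^{-2}B)\varphi-\frac{\kappa^2a^2}4\varphi+\lambda a|\varphi|^2\varphi,\qquad \varphi|_{y=\pm1}=0,\qquad\varphi(0)=\phi_0. \tag{1}
$$
Its energy is
$$
\mathcal E_\varepsilon(f)=\frac12\|Pf\|^2+\frac1{2\varepsilon^2}\Big(\|f_y\|^2-\frac{\pi^2}4\|f\|^2\Big)-\frac18\|\kappa af\|^2+\frac\lambda4\int_Sa|f|^4 .
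$$
The limit equation on $\mathbb M$ is
$$
i\theta_t=-\theta_{xx}+G(\theta),\qquad G(\theta)=-\frac{\kappa^2}4\theta+\frac{3\lambda}4|\theta|^2\theta,\qquad\theta(0)=\int_{-1}^1\phi_0\,e_1\,dy. \tag{2}
$$
All constants below may depend on $\kappa,\lambda,\varepsilon_0$.

**Theorem.** *For every $M_0>0$ there is $\varepsilon_1=\varepsilon_1(M_0)\in(0,\varepsilon_0]$ with the following properties. Let $0<\varepsilon<\varepsilon_0$, and let $\phi_0\in H^1_0(S)$ satisfy $\|\phi_0\|\le M_0$.*

**(a)** *Equation (2) has a unique solution $\theta\in C(\mathbb R_+;H^1)\cap C^1(\mathbb R_+;H^{-1})$. If $\varepsilon<\varepsilon_1$, equation (1) has a unique solution $\varphi\in C(\mathbb R_+;H^1_0)\cap C^1(\mathbb R_+;H^{-1})$. Both conserve mass and energy.*

**(b)** *If $\phi_0\in H^2(S)$, these solutions belong to $C(\mathbb R_+;H^2)\cap C^1(\mathbb R_+;L^2)$.*

**(c)** *If $\varepsilon<\varepsilon_1$ and $\mathcal E_\varepsilon(\phi_0)\le M_1$, then, with $C=C(M_0,M_1)$,*
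$$
\|\varphi(t)-\theta(t)e_1\|\le C\varepsilon\exp(Ct)\qquad\text{for all }t\ge0 .
$$

**(d)** *If $\phi_0\in H^2(S)$ and $\|(P^2+\varepsilon^{-2}B)\phi_0\|\le M_2$, then $\mathcal E_\varepsilon(\phi_0)\le M_1$ for some $M_1=M_1(M_0,M_2)$.*

### Previous results

Méhats and Raymond [MR, Theorems 1.4 and 1.5] proved (a), (b) and (d). On each interval $[0,T]$ they obtained the error $C_T\sqrt\varepsilon$ under the hypothesis of (c), and $C_T\varepsilon$ under the stronger hypothesis of (d). The theorem above therefore contains both of their main theorems. Their corollary on the original tube follows by undoing the unitary change of variables.

The problem is also treated in Raymond's notes [R]. Von Keler and Teufel [KT] derive a related limit equation from many-body dynamics in three-dimensional waveguides, for $H^2$ profiles. I know of no simpler proof of the theorems of [MR], and of no improvement of their rates.

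For a fixed planar domain, the Cauchy theory goes back to Brezis and Gallouet [BG], Vladimirov [V] and Ogawa [O]. Hayashi [H] gave a construction without compactness arguments.

### What is new

The error analysis of [MR] has two stages.

1. For $H^2$ data, they prove an elliptic estimate uniform in $\varepsilon$, propagate a uniform $H^2$ bound under an assumed $L^\infty$ bound, and recover that assumption by a bootstrap.
2. For energy data, they regularize with a tuned parameter, solve two auxiliary Cauchy problems, repeat the bootstrap, and remove the regularization by two stability estimates.

Section 3 replaces both stages. We integrate (1) in $y$ against two explicit functions and combine the resulting identities so that the one large term cancels. Gronwall's lemma in $L^2(\mathbb M)$ then finishes the proof. The argument uses no $H^2$ or $L^\infty$ bound on $\varphi$, no bootstrap and no auxiliary solution. It also improves $\sqrt\varepsilon$ to the optimal rate $\varepsilon$.

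Several ingredients are borrowed. The energy bound of Section 2 and the projection on $e_1$ appear in [MR]. Our corrector is an elementary relative of the super-adiabatic corrections for linear waveguides [LTW, HLT]. Combining a corrector with a frequency cutoff is familiar from homogenization [BS]. Section 4 treats both equations and both regularity classes with one approximating sequence. It follows Hayashi's scheme [H], which rests on an idea of Yudovich, and it uses the inequality of [BG] and Kato's device of differentiating in time [K]. No result of these papers is assumed.

## 2. The energy bound

### Elementary inequalities

On $\mathbb M$ we have $\sup|h|\le\|h\|_1+\|h'\|_1$. Taking $h=|f|^2$ gives
$$
\|f\|_\infty^2\le C\|f\|\,\|f\|_{H^1}\qquad(f\in H^1(\mathbb M)). \tag{3}
$$
For $h\in C^1_c(S)$,
$$
\int_S|h|^2\le\int_{\mathbb M}\sup_y|h|\,dx\int_{-1}^1\sup_x|h|\,dy\le\|h_y\|_1\big(\|h\|_1+\|h_x\|_1\big).
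$$
Take $h=|f|^2$ and then $h=|f|^3$. By density we obtain, for $f\in H^1_0(S)$, the usual Ladyzhenskaya and Gagliardo–Nirenberg inequalities
$$
\|f\|_4^4\le4\|f\|^2\|f_y\|\big(\|f\|+\|f_x\|\big), \tag{4}
$$
$$
\|f\|_4^2\le C\|f\|\,\|f\|_{H^1},\qquad\|f\|_6^3\le C\|f\|\,\|f\|_{H^1}^2. \tag{5}
$$
By (3), the inequalities (5) also hold on $\mathbb M$.

### Divergence form

Since $P=-i(a\partial_x+a_x/2)$, we have $P^2=-\partial_xa^2\partial_x-aa_{xx}/2-a_x^2/4$. Thus (1) reads
$$
i\varphi_t=A\varphi+F(\varphi),\qquad A=-\partial_xa^2\partial_x+\varepsilon^{-2}B,\qquad F(f)=(W+\lambda a|f|^2)f, \tag{6}
$$
where $W=-\kappa^2a^2/4-aa_{xx}/2-a_x^2/4$. The assumptions on $\kappa$ give $1/2\le a\le C$ and
$$
|a-1|+|W+\kappa^2/4|\le C\varepsilon,\qquad|a^2-1-2\varepsilon y\kappa|\le C\varepsilon^2. \tag{7}
$$

### Coercivity

For a bounded function $h(y)$, write
$$
[f]_h(x)=\int_{-1}^1f(x,y)h(y)\,dy .
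$$

**Lemma.** *There is $\varepsilon_1(M_0)\in(0,\varepsilon_0]$ with the following property. If $\varepsilon<\varepsilon_1$, $f\in H^1_0(S)$, $\|f\|\le M_0$ and $\mathcal E_\varepsilon(f)\le M_1$, then*
$$
\|f\|_{H^1}\le C,\qquad\|f-[f]_{e_1}e_1\|\le C\varepsilon,\qquad C=C(M_0,M_1).
$$

*Proof.* Define $Q\ge0$ by $Q^2=\langle Af,f\rangle=\|af_x\|^2+\varepsilon^{-2}\langle Bf,f\rangle$. This definition and the spectral gap of $B$ give
$$
\|f_x\|\le2Q,\qquad\|f_y\|\le\tfrac\pi2M_0+\varepsilon Q,\qquad\|f-[f]_{e_1}e_1\|\le\varepsilon Q .
$$
So it suffices to bound $Q$. We have $\mathcal E_\varepsilon(f)=\frac12Q^2+\frac12\int W|f|^2+\frac\lambda4\int a|f|^4$. By (4), for all $\varepsilon<\varepsilon_0$,
$$
\big|\mathcal E_\varepsilon(f)-\tfrac12Q^2\big|\le C_0(1+Q+\varepsilon Q^2),\qquad C_0=C_0(M_0). \tag{8}
$$
Take $\varepsilon_1=\min(\varepsilon_0,1/(4C_0))$. Then $Q^2/4\le M_1+C_0(1+Q)$, which bounds $Q$. ∎

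**Proof of (d).** The operators $A$ and $P^2+\varepsilon^{-2}B$ differ by a uniformly bounded potential. Hence $\langle A\phi_0,\phi_0\rangle\le M_0M_2+CM_0^2$, and (8) bounds the energy. ∎

The energy of (2) is $\mathcal E_0(f)=\frac12\|f'\|^2-\frac18\|\kappa f\|^2+\frac{3\lambda}{16}\|f\|_4^4$. By (3),
$$
\big|\mathcal E_0(f)-\tfrac12\|f'\|^2\big|\le C(M_0)(1+\|f'\|)\qquad\text{if }\|f\|\le M_0. \tag{9}
$$
So mass and energy control the $H^1$ norm for (2) as well.

## 3. The error estimate

We prove (c), using (a), which is proved independently in Section 4. In this section, constants depend on $M_0,M_1$ but not on $\varepsilon$ or $t$.

The symbol $O(\delta)$ denotes a continuous function of $t$ with values in $L^2(\mathbb M)$ and norm at most $C\delta$. The symbol $\partial_xO(\delta)$ denotes the distributional $x$-derivative of such a function.

The function
$$
g(y)=\frac{1-y^2}{2\pi}\sin\frac{\pi y}2-\frac y{\pi^2}\cos\frac{\pi y}2
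$$
satisfies $Bg=ye_1$ and $g(\pm1)=0$. Such a function exists because $ye_1$ is odd, hence orthogonal to $e_1$. Put
$$
u=[\varphi]_{e_1},\qquad p=[\varphi]_{ye_1},\qquad q=[\varphi]_g,\qquad w=\varphi-ue_1 .
$$
By the conservation laws, the Lemma and (9),
$$
\varphi,\ w,\ u,\ p,\ q,\ \theta\ \text{ are bounded in }H^1,\qquad\|w\|\le C\varepsilon. \tag{10}
$$
By (3), $u$ and $\theta$ are bounded in $L^\infty(\mathbb M)$, and $G(u)$ is bounded in $H^1(\mathbb M)$. By (5), $F(\varphi)$ is bounded in $L^2(S)$.

**Step 1: the nonlinearity.** By (5) and (10),
$$
\big\||\varphi|^2\varphi-|u|^2u\,e_1^3\big\|\le C\big(\|u\|_\infty^2\|w\|+\|w\|_6^3\big)\le C\|w\|\le C\varepsilon .
$$
Together with (7) and $\int e_1^4=3/4$, this gives
$$
[F(\varphi)]_{e_1}=G(u)+O(\varepsilon). \tag{11}
$$

**Step 2: two identities.** Let $L=i\partial_t+\partial_x^2$. Test (6) in $y$ against a smooth function $h$ with $h(\pm1)=0$. In $H^{-1}(\mathbb M)$ this gives
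$$
L[\varphi]_h=\varepsilon^{-2}[\varphi]_{Bh}-\partial_x\big[(a^2-1)\varphi_x\big]_h+[F(\varphi)]_h .
$$

First take $h=e_1$, so that $Bh=0$. By (7),
$$
[(a^2-1)\varphi_x]_{e_1}=2\varepsilon\kappa p_x+O(\varepsilon^2).
$$
Moreover $(\kappa p_x)_x=(\kappa p)_{xx}-(\kappa'p)_x=(\kappa p)_{xx}+O(1)$. With (11) we obtain
$$
Lu=G(u)-2\varepsilon(\kappa p)_{xx}+O(\varepsilon)+\partial_xO(\varepsilon^2). \tag{12}
$$

Next take $h=g$. This gives $Lq=\varepsilon^{-2}p+O(1)+\partial_xO(\varepsilon)$. Multiply by $\kappa$, and use the product rules $L(\kappa q)=\kappa Lq+2\kappa'q_x+\kappa''q$ and $\kappa r_x=(\kappa r)_x-\kappa'r$. We obtain
$$
L(\kappa q)=\varepsilon^{-2}\kappa p+O(1)+\partial_xO(\varepsilon). \tag{13}
$$

**Step 3: cancellation.** Let $J$ be the Fourier projection on $\mathbb M$ onto the frequencies $|\xi|\le1/\varepsilon$. It commutes with $L$. By Plancherel's theorem,
$$
\|(\varepsilon\partial_x)^kJf\|\le\|f\|\quad(k\ge0),\qquad\|f-Jf\|\le\varepsilon\|f_x\|. \tag{14}
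$$
Define
$$
U=Ju+2\varepsilon^3\partial_x^2J(\kappa q)\ \in\ C^1(\mathbb R_+;H^2(\mathbb M)).
$$
By (10) and (14), $U=u+O(\varepsilon)$.

Apply $J$ to (12), apply $2\varepsilon^3\partial_x^2J$ to (13), and add. The two terms containing $p$ cancel, leaving
$$
LU=JG(u)+\sum_{k=0}^3(\varepsilon\partial_x)^kJ\,O(\varepsilon)=G(u)+O(\varepsilon).
$$
The last equality uses (14) and the $H^1$ bound on $G(u)$.

**Step 4: conclusion.** Since $L\theta=G(\theta)$ and $\theta(0)=u(0)$,
$$
L(U-\theta)=G(u)-G(\theta)+O(\varepsilon),\qquad\|U(0)-\theta(0)\|\le C\varepsilon .
$$
The $L^\infty$ bounds on $u$ and $\theta$ give $\|G(u)-G(\theta)\|\le C\|u-\theta\|$. Duhamel's formula for the unitary group $\exp(it\partial_x^2)$, together with $U=u+O(\varepsilon)$, yields
$$
\|u(t)-\theta(t)\|\le C\varepsilon+C\int_0^t\big(\|u(s)-\theta(s)\|+\varepsilon\big)\,ds .
$$
Gronwall's lemma gives $\|u(t)-\theta(t)\|\le C\varepsilon\exp(Ct)$. Since $\|\varphi-\theta e_1\|\le\|w\|+\|u-\theta\|$, this proves (c). ∎

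**The rate in (c) is optimal.** Take $\phi_0=\varepsilon f(x)\sin\pi y$ with $0\ne f\in H^1(\mathbb M)$. The mass and $\langle A\phi_0,\phi_0\rangle$ are bounded as $\varepsilon\to0$, so the energy is bounded by (8). Here $\theta=0$, and conservation of mass gives $\|\varphi(t)-\theta(t)e_1\|=\varepsilon\|f\|$ for all $t$.

## 4. Existence, uniqueness and regularity

We prove (a) and (b) for both equations at once. In this section $\varepsilon$ is fixed, and constants may depend on it and on the initial datum. Both equations have the form
$$
i\psi_t=A\psi+F(\psi),\qquad F(f)=(W+c|f|^2)f,\qquad\psi(0)=\psi_0\in X,\quad\|\psi_0\|\le M_0,
$$
with $W$ and $c$ real and bounded. For (1), we have $X=H^1_0(S)$, $A$ is as in (6), and $\varepsilon<\varepsilon_1$. For (2), we have $X=H^1(\mathbb M)$ and $A=-\partial_x^2$. Let $E$ be the corresponding energy. By the Lemma and (9),
$$
\{f\in X:\ \|f\|\le M_0,\ E(f)\le M\}\quad\text{is bounded in $X$ for each }M. \tag{15}
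$$

In both cases $A$ is nonnegative and self-adjoint, with form domain $X$ and domain $D=H^2\cap X$. On $S$ this is standard elliptic regularity: difference quotients in $x$ control $f_{xx}$ and $f_{xy}$, and the formula for $Af$ then controls $f_{yy}$.

### A logarithmic inequality

If $f\in D$ ranges over a bounded subset of $X$, then
$$
\|f\|_\infty^2\le C\log(2+\|Af\|). \tag{16}
$$
On $\mathbb M$ this follows from (3). On $S$ it is the Brezis–Gallouet inequality, whose proof we recall. Take the Fourier transform in $x$, and expand in the functions $\sin(k\pi(y+1)/2)$, $k\ge1$. Apply Cauchy–Schwarz separately on $\xi^2+k^2\le R^2$ and on its complement. For $R\ge2$ this gives
$$
\|f\|_\infty\le C\|\hat f\|_1\le C\sqrt{\log R}\,\|f\|_{H^1}+CR^{-1}\|f\|_{H^2}.
$$
Choosing $R=2+\|Af\|$ proves (16).

For $N\ge2$, let $\Pi_N$ be the spectral projection of $A$ on $[0,N^2]$. On bounded subsets of $X$, the spectral theorem, (16) and (5) give
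$$
\|\Pi_Nf\|_\infty^2\le C\log N,\qquad\|f-\Pi_Nf\|+\|f-\Pi_Nf\|_4^2\le C/N .
$$
Split $f=\Pi_Nf+(f-\Pi_Nf)$ and use Hölder's inequality. For $f,z$ in a bounded subset of $X$, we get
$$
\|fz\|^2\le C\big(\|z\|^2\log N+1/N\big). \tag{17}
$$

### Approximation and uniqueness

On $\Pi_nL^2$, which embeds in $L^\infty$, consider the smooth ordinary differential equation
$$
i\partial_t\psi_n=A\psi_n+\Pi_nF(\psi_n),\qquad\psi_n(0)=\Pi_n\psi_0 .
$$
Pairing with $\psi_n$ and with $\partial_t\psi_n$ shows that mass and energy are conserved. Also $\|\Pi_n\psi_0\|\le M_0$, and $\Pi_n\psi_0\to\psi_0$ in $X$. By (15), $\psi_n$ exists for all $t\in\mathbb R$ and is bounded in $X$, uniformly in $n$ and $t$. By (5), $F(\psi_n)$ is uniformly bounded in $L^2$.

Let $n,m\ge N$, and put $z=\psi_n-\psi_m$ and $d=\|z\|^2$. By (17),
$$
|d'|\le C\big(d+\|\psi_nz\|^2+\|\psi_mz\|^2\big)+2\sum_{j=n,m}\|F(\psi_j)\|\,\|z-\Pi_jz\|\le C_1(\log N)\Big(d+\frac1N\Big).
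$$
Set $\tau=1/(2C_1)$. Gronwall's lemma gives
$$
d(t)\le N^{1/2}d(s)+N^{-1/2}\qquad\text{for }|t-s|\le\tau. \tag{18}
$$
Let $n,m\to\infty$ and then $N\to\infty$. If $(\psi_n(s))$ is Cauchy in $L^2$, it follows that $(\psi_n)$ is uniformly Cauchy on $[s-\tau,s+\tau]$. Starting at $s=0$ and iterating, we obtain a limit $\psi_n\to\psi$ in $L^2$, locally uniformly on $\mathbb R$.

The same computation, without the sum over $j$, applies to any two solutions in $L^\infty(I;X)\cap W^{1,\infty}(I;X')$ on a compact interval $I$. So their difference satisfies (18) for every $N$. Letting $N\to\infty$ proves uniqueness in this class, forward and backward in time.

### Proof of (a)

The limit $\psi$ is bounded and weakly continuous in $X$. By (5), the convergence $\psi_n\to\psi$ is also locally uniform in $L^4$ and $L^6$. Hence $\Phi=F(\psi)$ is continuous in $L^2$, and we can pass to the limit in Duhamel's formula:
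$$
\psi(t)=e^{-itA}\psi_0-i\int_0^te^{-i(t-s)A}\Phi(s)\,ds. \tag{19}
$$
Thus $\psi$ is a solution in the uniqueness class above.

Its mass is conserved, and weak lower semicontinuity gives $E(\psi(t))\le E(\psi_0)$. Repeat the construction with initial datum $\psi(t)$. By uniqueness it produces $\psi(t+\cdot)$, so also $E(\psi_0)\le E(\psi(t))$. Therefore energy is conserved.

It follows that $\langle A\psi,\psi\rangle+\|\psi\|^2$ is continuous in $t$. This is the square of an equivalent Hilbert norm on $X$, so weak continuity implies $\psi\in C(\mathbb R;X)$. The equation then gives $\psi\in C^1(\mathbb R;X')$. ∎

### Proof of (b)

If $\phi_0\in H^2(S)$, then $\psi_0\in D$ in both cases. Put $Y=2+\|\partial_t\psi_n\|^2$. The equation for $\psi_n$ shows that $Y(0)\le C$ and $\|A\psi_n\|\le\sqrt Y+C$, uniformly in $n$.

Differentiate that equation in $t$, pair with $\partial_t\psi_n$, and take imaginary parts. By (16),
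$$
|Y'|\le C\big(1+\|\psi_n\|_\infty^2\big)Y\le CY\log Y .
$$
Hence $\log Y(t)\le C\exp(C|t|)$. On bounded time intervals, $\|\partial_t\psi_n\|$ and $\|\psi_n\|_\infty$ are therefore bounded uniformly in $n$.

Consequently $\psi$ is locally Lipschitz in $L^2$ and locally bounded in $L^\infty$, so $\Phi=F(\psi)$ is locally Lipschitz in $L^2$. Integration by parts in (19) gives
$$
A\psi(t)=e^{-itA}\big(A\psi_0+\Phi(0)\big)-\Phi(t)+\int_0^te^{-i(t-s)A}\Phi'(s)\,ds .
$$
The right side is continuous in $L^2$. Thus $\psi\in C(\mathbb R;D)$, and the equation gives $\psi\in C^1(\mathbb R;L^2)$. This proves (b) and completes the proof of the theorem. ∎
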